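\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{{\rm rk}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wa}{\widehat\alpha}
\newcommand{\ar}{\widehat\rho}

\begin{document}

\title[Resurgence for Stanley--Reisner ideals of matroids]
{Resurgence and the Waldschmidt constant for Stanley--Reisner ideals of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the Stanley--Reisner ideal of a matroid, let $\omega(I)$ be the
largest degree of a minimal generator of $I$, and let $\wa(I)$ be its
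Waldschmidt constant. We prove that the asymptotic resurgence of $I$ is at most
$\gamma=\omega(I)/\wa(I)$, as conjectured by DiPasquale--Fouli--Kumar, and we
determine when equality holds. The proof uses the M\"obius function of a lattice
of flats to write down a feasible solution of a linear program that packs
circuits. The resurgence itself can exceed $\gamma$, but we show that it never
exceeds $2\gamma\ln(2\gamma)$. Our results hold for every positive grading. As
applications, we obtain both bounds for all matroid configurations, we compute
the asymptotic resurgence of those whose ideal is generated in one degree, and we
improve the known lower bound on the Waldschmidt constant of the facet ideal of a
matroid in terms of its largest cocircuit.
\end{abstract}

\maketitle

\section{Introduction}

The containment problem for a homogeneous ideal $I$ in a polynomial ring asks
which symbolic powers $I^{(s)}$ lie in which ordinary powers $I^r$. By
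\cite{ELS,HH}, containment holds for $s\ge hr$, where $h$ is the big height of
$I$. The best slope for a particular ideal is measured by the {\it resurgence}
of Bocci and Harbourne \cite{BH} and the {\it asymptotic resurgence} of Guardo,
Harbourne, and Van Tuyl \cite{GHV}:
\begin{align*}
\rho(I)&=\sup\{s/r \mid I^{(s)}\not\subseteq I^r\},\\
\ar(I)&=\sup\{s/r \mid I^{(st)}\not\subseteq I^{rt}\mbox{ for all }t\gg0\}.
\end{align*}

Both are hard to compute, so one tries to estimate them by degrees. Write
$\alpha(I)$ and $\omega(I)$ for the smallest and largest degree of a minimal
generator of $I$. The {\it Waldschmidt constant} of $I$ is
$\wa(I)=\lim_{s\to\infty}\alpha(I^{(s)})/s$. By \cite[Theorem 1.2]{GHV}, we
always have
\begin{equation}\label{eq:lower}
\alpha(I)/\wa(I)\le\ar(I)\le\rho(I),
\end{equation}
and if $I$ defines a {\it smooth} projective scheme, then also
\begin{equation}\label{eq:upper}
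\ar(I)\le\omega(I)/\wa(I).
\end{equation}
Without smoothness, \eqref{eq:upper} can fail even for a Cohen--Macaulay
squarefree monomial ideal (see Example \ref{ex:net}).

This paper concerns Stanley--Reisner ideals of matroids, whose generators are
the squarefree monomials supported on circuits. Minh and Trung \cite{MT} and
Varbaro \cite{Va} showed that these are the squarefree monomial ideals all of
whose symbolic powers are Cohen--Macaulay. Geramita, et al.\ \cite{GHMN}
specialized them to obtain matroid configurations, a class of schemes that
includes the star configurations. The schemes defined by these ideals are usually
singular. Nevertheless, DiPasquale, Fouli, and Kumar proposed the following.

\begin{conjecture}[{\cite[Conjecture 8.4]{DFK1}}]\label{conj}
If $I$ is the Stanley--Reisner ideal of a matroid, then
$\ar(I)\le\omega(I)/\wa(I)$.
\end{conjecture}

They checked this by computer for the simple matroids on at most eight elements,
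and their \cite[Theorem 6.3]{DFK1} gives it for duals of perfect matroid designs.
Upper bounds on $\ar(I)$ for all matroids, in terms of other invariants, appear in
\cite[Corollary 5.7]{DFK1} and \cite[Theorem 4.6]{DFK2}.

Our first result proves Conjecture \ref{conj}, with the variables allowed to have
arbitrary positive degrees. A set is {\it cyclic} if it is a union of circuits,
and a bar denotes integral closure.

\begin{theorem}[Theorems \ref{thm:contain} and \ref{thm:main}]
Let $I\neq 0$ be the Stanley--Reisner ideal of a matroid. Then
$I^{(s)}\subseteq\overline{I^r}$ whenever $\alpha(I^{(s)})\ge r\,\omega(I)$, and
\[\ar(I)\le\frac{\omega(I)}{\wa(I)}.\]
Equality holds if and only if there is a nonempty cyclic set whose ratio of degree
to nullity is $\wa(I)$ and all of whose circuits have degree $\omega(I)$.
\end{theorem}

After reviewing background in Section 2, we express $\ar(I)$ in Section 3 through
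linear programs that pack circuits into cyclic sets. The main step comes in
Section 4. A classical theorem of Weisner supplies, for each cyclic set, a feasible
solution in which every constraint is tight. Comparing degrees then proves the
conjecture.

One cannot replace $\ar(I)$ by $\rho(I)$ in the conjecture (see Example
\ref{ex:pg}). In Section 5 we show that the same ratio still controls the
resurgence, with a bound that does not otherwise depend on the matroid.

\begin{theorem}[Theorem \ref{thm:rho}]
Let $I\ne0$ be the Stanley--Reisner ideal of a matroid, and set
$\gamma=\omega(I)/\wa(I)$. Then $\rho(I)\le 2\gamma\ln(2\gamma)$.
\end{theorem}

\noindent
We give examples showing that this is optimal up to the logarithmic factor. We do
not know whether that factor is needed.

In Section 6 we apply these results to facet ideals of matroids and to matroid
configurations. The second application is our reason for allowing arbitrary
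degrees.

\section{Background Definitions and Results}

Throughout, $M$ is a matroid on $E=\{1,\ldots,n\}$ with at least one circuit, and
$S=k[x_1,\ldots,x_n]$ with $k$ a field. We grade $S$ by $\deg x_e=d_e$, where the
$d_e$ are positive integers. For $U\subseteq E$ we write $\chi_U$ for its
indicator vector, $x^U=\prod_{e\in U}x_e$, and $d(U)=\sum_{e\in U}d_e$. We call
$d(U)$ the {\it degree} of $U$.

\subsection{Matroids and cyclic sets}
Our reference for matroids is \cite{Ox}. The {\it nullity} of $U\subseteq E$ is
$\eta(U)=|U|-\rk(U)$. Let $U^\circ$ be the union of the circuits contained in $U$.
The elements of $U\setminus U^\circ$ are the coloops of the restriction $M|U$, so
$\eta(U^\circ)=\eta(U)$. Thus $U$ is cyclic when $U=U^\circ$. We write $\cU$ for
the collection of nonempty cyclic sets.

For $U\in\cU$, the dual matroid $N_U=(M|U)^*$ is loopless and has rank $\eta(U)$.
The map $V\mapsto U\setminus V$ is a bijection from the cyclic subsets of $U$ to
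the flats of $N_U$, and the flat $U\setminus V$ has rank $\eta(U)-\eta(V)$. In
particular, the circuits contained in $U$ are the complements of the hyperplanes
of $N_U$.

The flats of rank one of $N_U$ are the {\it series classes} of $U$. They partition
$U$, and every flat of $N_U$ is a union of them. Hence:
\begin{enumerate}
\item[(S1)] every circuit contained in $U$ is a union of series classes of $U$;
\item[(S2)] if $K$ is a series class of $U$, then $U\setminus K$ is cyclic of
nullity $\eta(U)-1$.
\end{enumerate}

\subsection{Symbolic powers}
Unless we say otherwise, $I$ denotes the Stanley--Reisner ideal of $M$:
\[I=\langle x^C\mid C\mbox{ a circuit of }M\rangle
=\bigcap_{B\text{ a basis of }M}\langle x_e\mid e\notin B\rangle.\]
So $\omega(I)$ is the largest degree of a circuit. The $s$-th symbolic power of
$I$ is the intersection of the $s$-th powers of these primes
\cite[Theorem 3.7]{CEHH}. Consequently,
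\begin{equation}\label{eq:symbolic}
x^{\bf a}\in I^{(s)}\quad\mbox{if and only if}\quad
\sum_{e\notin B}a_e\ge s\ \mbox{ for every basis }B.
\end{equation}

The next two lemmas are known from the work of DiPasquale, Fouli, Kumar, and
Toh\v{a}neanu \cite{DFKT} and of Mantero and Nguyen \cite{MN}. We include their
short proofs.

\begin{lemma}\label{lem:generators}
For $s\ge1$, the ideal $I^{(s)}$ is generated by the products
$x^{U_1}\cdots x^{U_t}$ with $U_1,\ldots,U_t\in\cU$ and
$\eta(U_1)+\cdots+\eta(U_t)\ge s$.
\end{lemma}

\begin{proof}
We have $|U\setminus B|\ge\eta(U)$ for every set $U$ and every basis $B$. By
\eqref{eq:symbolic}, each of the listed products lies in $I^{(s)}$.

Conversely, let $x^{\bf a}\in I^{(s)}$ and put $V_j=\{e\mid a_e\ge j\}$ for
$j\ge1$. These sets form a chain, and ${\bf a}=\sum_j\chi_{V_j}$. By extending
independent sets along the chain, starting from its smallest member, we find a
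basis $B$ with $|B\cap V_j|=\rk(V_j)$ for all $j$. Then
\[s\le\sum_{e\notin B}a_e=\sum_j|V_j\setminus B|=\sum_j\eta(V_j)
=\sum_j\eta(V_j^\circ).\]
So the nonempty sets $V_j^\circ$ give one of the listed products, and it divides
$x^{\bf a}$.
\end{proof}

\subsection{Waldschmidt constants}

\begin{lemma}\label{lem:wald}
We have $\displaystyle\wa(I)=\min_{U\in\cU}\frac{d(U)}{\eta(U)}$.
\end{lemma}

\begin{proof}
Let $\beta$ be the minimum. Each product in Lemma \ref{lem:generators} has degree
at least $\beta s$, so $\wa(I)\ge\beta$. If $U$ attains the minimum, then
$(x^U)^t\in I^{(t\eta(U))}$ has degree $\beta t\eta(U)$ for all $t\ge 1$. So
$\wa(I)\le\beta$.
\end{proof}

A circuit has nullity one, so $\wa(I)\le\alpha(I)\le\omega(I)$.

\section{The asymptotic resurgence and a linear program}

We now translate membership in ordinary powers into a packing problem. Let $A$ be
the matrix whose columns are the vectors $\chi_C$, where $C$ runs through the
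circuits of $M$.

\begin{definition}
For ${\bf a}\in\mathbb{N}^n$, let $\nu^*({\bf a})$ be the value of the linear
program

\begin{tabular}{rl}
maximize & ${\bf 1}^T{\bf y}$\\
subject to & $A{\bf y}\le{\bf a}$ and ${\bf y}\ge{\bf 0}$.
\end{tabular}
\hspace{2cm}$(\star)$

\noindent
Let $\nu({\bf a})$ be the maximum over the integral feasible solutions. For
$U\subseteq E$ we write $\nu^*(U)$ and $\nu(U)$ for $\nu^*(\chi_U)$ and
$\nu(\chi_U)$.
\end{definition}

Thus $\nu(U)$ is the largest number of pairwise disjoint circuits in $U$. Both
functions are nondecreasing in ${\bf a}$. They are also superadditive, since
feasible solutions can be added. Finally, $\nu^*(t{\bf a})=t\nu^*({\bf a})$ for
$t\in\mathbb{N}$. The following facts are standard (compare \cite{HT}).

\begin{lemma}\label{lem:membership}
Let ${\bf a}\in\mathbb{N}^n$ and let $r$ be a positive integer.
\begin{enumerate}
\item[$(i)$] $x^{\bf a}\in I^r$ if and only if $\nu({\bf a})\ge r$.
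\item[$(ii)$] If $\nu^*({\bf a})\ge r$, then $x^{\bf a}\in\overline{I^r}$.
\item[$(iii)$] If $\nu^*({\bf a})\ge r+n-1$, then $x^{\bf a}\in I^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ restates the definition. For the other parts, choose an optimal
solution ${\bf y}$ of $(\star)$ that is a vertex of the feasible polytope. It is
rational, and it has at most $n$ nonzero entries because $A$ has $n$ rows.

For $(ii)$, choose $t\ge1$ with $t{\bf y}$ integral. Then $\nu(t{\bf a})\ge tr$, so
$(x^{\bf a})^t\in(I^r)^t$. For $(iii)$, rounding down the entries of ${\bf y}$
gives $\nu({\bf a})>\nu^*({\bf a})-n\ge r-1$.
\end{proof}

\begin{theorem}\label{thm:formula}
We have $\displaystyle\ar(I)=\max_{U\in\cU}\frac{\eta(U)}{\nu^*(U)}$.
\end{theorem}

\begin{proof}
Let $\theta$ be the maximum. By Lemma \ref{lem:generators} and superadditivity,
every monomial $x^{\bf a}\in I^{(s)}$ satisfies $\nu^*({\bf a})\ge s/\theta$. If
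$s/r>\theta$, then $st/\theta\ge rt+n-1$ for $t\gg0$. In that case
$I^{(st)}\subseteq I^{rt}$ by Lemma \ref{lem:membership}$(iii)$. Hence
$\ar(I)\le\theta$.

Now suppose $s/r<\theta$, and let $U$ attain the maximum. For $t\ge1$ put
$m=\lceil st/\eta(U)\rceil$, so that $(x^U)^m\in I^{(st)}$. For $t\gg0$ we have
\[\nu(m\chi_U)\le m\,\nu^*(U)\le\frac{st}{\theta}+\nu^*(U)<rt,\]
and therefore $(x^U)^m\notin I^{rt}$. Hence $\ar(I)\ge\theta$.
\end{proof}

\begin{remark}
Theorem \ref{thm:formula} is not new. It is an instance of the valuative
description of $\ar$ by DiPasquale, et al.\ \cite{DFMS}. By linear programming
duality and \cite[Theorem 3.2]{Betal}, $\nu^*(U)$ is the Waldschmidt constant of
the facet ideal of $N_U$ in the standard grading. In view of Villarreal's duality
theorem \cite[Theorem 3.7]{Vi}, the formula is therefore equivalent to
\cite[Theorem 3.9]{DFK1}. What remains to be done is to bound $\nu^*(U)$ from
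below.
\end{remark}

\section{An upper bound on the asymptotic resurgence}

The goal of this section is to show that every cyclic set can be covered exactly
once by a nonnegative combination of its circuits. We use the following theorem
on the M\"obius function $\mu$ of a lattice.

\begin{theorem}[{Weisner \cite{W}; see the dual of \cite[Corollary 3.9.3]{St}}]
\label{thm:weisner}
Let $L$ be a finite lattice with least element $\hat0$ and greatest element
$\hat1$, and let $p\in L$ with $p\ne\hat0$. Then
\[\sum_{F\vee p=\hat1}\mu(\hat0,F)=0.\]
\end{theorem}

Its specialization to matroids is also classical; it underlies Rota's sign theorem
\cite{Rota}.

\begin{lemma}\label{lem:rota}
Let $N$ be a loopless matroid of positive rank on a set $U$, and let $\mu$ be the
M\"obius function of its lattice of flats. Then $\mu(\emptyset,F)\neq0$ for every
flat $F$, and for every $e\in U$,
\[\sum_{H\not\ni e}|\mu(\emptyset,H)|=|\mu(\emptyset,U)|,\]
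where $H$ runs through the hyperplanes of $N$ that avoid $e$.
\end{lemma}

\begin{proof}
Let $p$ be the closure of $e$, a flat of rank one. A flat $F$ satisfies $F\vee p=U$
exactly when $F=U$ or $F$ is a hyperplane avoiding $e$. So Theorem
\ref{thm:weisner} gives
\[\mu(\emptyset,U)=-\sum_{H\not\ni e}\mu(\emptyset,H).\]
The sum is nonempty because $e$ is not a loop. Applying this identity to the
restrictions of $N$ to its nonempty flats, we find by induction on the rank that
$(-1)^{\rk(F)}\mu(\emptyset,F)>0$ for all flats $F$. In particular, all terms of
the sum have the same sign.
\end{proof}

\begin{definition}
Let $U\in\cU$, and let $\mu_U$ be the M\"obius function of the lattice of flats of
$N_U$. For each circuit $C\subseteq U$ of $M$, put
\[\lambda_U(C)=\frac{|\mu_U(\emptyset,U\setminus C)|}{|\mu_U(\emptyset,U)|}>0.\]
We also set $\Lambda(U)=\sum_{C\subseteq U}\lambda_U(C)$ and
$\omega(U)=\max_{C\subseteq U}d(C)$, where $C$ runs through the circuits in $U$.
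\end{definition}

\begin{lemma}\label{lem:cover}
For every $U\in\cU$ we have $\sum_{C\subseteq U}\lambda_U(C)\chi_C=\chi_U$.
Consequently,
\[\nu^*(U)\ge\Lambda(U)\ge\frac{d(U)}{\omega(U)}.\]
Moreover, $\nu^*(U)=d(U)/\omega(U)$ if and only if all circuits in $U$ have the
same degree.
\end{lemma}

\begin{proof}
The circuits $C\subseteq U$ that contain a given $e\in U$ are the complements of
the hyperplanes of $N_U$ that avoid $e$. By Lemma \ref{lem:rota}, their weights
$\lambda_U(C)$ add up to $1$. This proves the identity. It shows that $\lambda_U$,
extended by zero, is a feasible solution of $(\star)$ for ${\bf a}=\chi_U$. So
$\nu^*(U)\ge\Lambda(U)$. Taking degrees in the identity gives
\begin{equation}\label{eq:degrees}
d(U)=\sum_{C\subseteq U}\lambda_U(C)\,d(C)\le\Lambda(U)\,\omega(U).
\end{equation}

If $\nu^*(U)=d(U)/\omega(U)$, then equality holds in \eqref{eq:degrees}. Since all
the weights are positive, $d(C)=\omega(U)$ for every circuit $C\subseteq U$.
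Conversely, suppose that all these circuits have degree $\omega(U)$. Any feasible
${\bf y}$ is supported on circuits in $U$, and taking degrees in
$A{\bf y}\le\chi_U$ gives $\omega(U)\,{\bf 1}^T{\bf y}\le d(U)$. So
$\nu^*(U)\le d(U)/\omega(U)$.
\end{proof}

We first deduce a criterion for containment in terms of degrees alone. It
resembles the criterion of Bocci and Harbourne \cite{BH} for zero-dimensional
schemes, with $\omega(I)$ in place of the regularity.

\begin{theorem}\label{thm:contain}
Let $r$ and $s$ be positive integers.
\begin{enumerate}
\item[$(i)$] If $\alpha(I^{(s)})\ge r\,\omega(I)$, then
$I^{(s)}\subseteq\overline{I^r}$.
\item[$(ii)$] If $\alpha(I^{(s)})\ge(r+n-1)\,\omega(I)$, then
$I^{(s)}\subseteq I^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x^{\bf a}=x^{U_1}\cdots x^{U_t}$ be one of the generators of $I^{(s)}$ in
Lemma \ref{lem:generators}. By superadditivity and Lemma \ref{lem:cover},
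\[\nu^*({\bf a})\ge\sum_{i=1}^t\nu^*(U_i)\ge\sum_{i=1}^t\frac{d(U_i)}{\omega(I)}
=\frac{\deg x^{\bf a}}{\omega(I)}\ge\frac{\alpha(I^{(s)})}{\omega(I)}.\]
Now apply parts $(ii)$ and $(iii)$ of Lemma \ref{lem:membership}.
\end{proof}

We can now prove Conjecture \ref{conj}, together with two sharper bounds.

\begin{theorem}\label{thm:main}
We have
\[\ar(I)\le\max_{U\in\cU}\frac{\eta(U)}{\Lambda(U)}
\le\max_{U\in\cU}\frac{\eta(U)\,\omega(U)}{d(U)}\le\frac{\omega(I)}{\wa(I)}.\]
Furthermore, $\ar(I)=\omega(I)/\wa(I)$ if and only if there is a set $U\in\cU$ with
$d(U)/\eta(U)=\wa(I)$ such that every circuit in $U$ has degree $\omega(I)$.
\end{theorem}

\begin{proof}
For each $U\in\cU$, Lemmas \ref{lem:cover} and \ref{lem:wald} give
\begin{equation}\label{eq:chain}
\frac{\eta(U)}{\nu^*(U)}\le\frac{\eta(U)}{\Lambda(U)}
\le\frac{\eta(U)\,\omega(U)}{d(U)}\le\frac{\omega(I)}{\wa(I)}.
\end{equation}
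The inequalities follow by taking maxima and applying Theorem \ref{thm:formula}.

By the same theorem, $\ar(I)=\omega(I)/\wa(I)$ if and only if equality holds
throughout \eqref{eq:chain} for some $U$. By Lemma \ref{lem:cover}, the first and
third terms of \eqref{eq:chain} agree exactly when every circuit in $U$ has degree
$\omega(U)$. The third and fourth terms agree exactly when $\omega(U)=\omega(I)$
and $d(U)/\eta(U)=\wa(I)$.
\end{proof}

\begin{corollary}\label{cor:equi}
Suppose that every circuit of $M$ has degree $c$. Then
$I^{(s)}\subseteq\overline{I^r}$ if and only if $\alpha(I^{(s)})\ge rc$, and
\[\ar(I)=\frac{c}{\wa(I)}=c\cdot\max_{U\in\cU}\frac{\eta(U)}{d(U)}.\]
\end{corollary}

\begin{proof}
The ideal $\overline{I^r}$ has no nonzero form of degree less than $rc$, so the
first claim follows from Theorem \ref{thm:contain}$(i)$. For the second, any $U$
attaining the minimum in Lemma \ref{lem:wald} satisfies the criterion of Theorem
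\ref{thm:main}.
\end{proof}

Corollary \ref{cor:equi} extends \cite[Theorem 6.3]{DFK1} from duals of perfect
matroid designs to all matroids whose circuits have a common degree.

\begin{remark}
Take the standard grading, and put $h=\eta(E)$ and $c=\omega(I)$. Every $U\in\cU$
has $|U|=\rk(U)+\eta(U)\ge\omega(U)+\eta(U)-1$. The function $uv/(u+v-1)$ is
nondecreasing in each variable for $u,v\ge1$. So the second maximum in Theorem
\ref{thm:main} is at most $hc/(h+c-1)$. Thus our theorem also refines the upper
bound of \cite[Theorem 4.6]{DFK2}, which is stated there for the facet ideal of the
dual matroid.
\end{remark}

The next example shows that, in Theorem \ref{thm:main}, it would not be enough to
assume that the ideal is Cohen--Macaulay.

\begin{example}\label{ex:net}
In the standard graded ring $k[x_1,x_2,x_3,y_1,y_2,y_3]$, let
\[J=\langle x_1x_2x_3,\,y_1x_2x_3,\,x_1y_2x_3,\,x_1x_2y_3\rangle
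=\bigcap_{i<j}\langle x_i,x_j\rangle\cap\bigcap_{i}\langle x_i,y_i\rangle.\]
This ideal has height two and is generated by the maximal minors of a $3\times4$
matrix, so it is Cohen--Macaulay. The primes $\langle x_i,y_i\rangle$ involve
disjoint variables, so $\wa(J)=3=\omega(J)$. The monomial
$(x_1x_2x_3)^t(y_1y_2y_3)^{2t}$ lies in $J^{(2t)}$. It does not lie in $J^r$ when
$2r>3t$, because $J\subseteq\langle x_1,x_2,x_3\rangle^2$. Hence
$\ar(J)\ge4/3>\omega(J)/\wa(J)$.
\end{example}

\section{An upper bound on the resurgence}

We begin by showing that the bound of Theorem \ref{thm:main} does not hold for
$\rho(I)$.

\begin{example}\label{ex:pg}
Let $h\ge3$, let $M$ be the dual of the binary projective geometry $PG(h-1,2)$,
and take the standard grading. Here $E=\mathbb{F}_2^h\setminus\{0\}$, and the
circuits are the sets $\{v\mid\ell(v)=1\}$ for nonzero linear forms $\ell$. Each
has $2^{h-1}$ elements. A cyclic set of nullity $j$ has $2^h-2^{h-j}$ elements, and
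$(2^h-2^{h-j})/j$ decreases with $j$. By Corollary \ref{cor:equi},
\[\ar(I)=\frac{\omega(I)}{\wa(I)}=\frac{h\,2^{h-1}}{2^h-1}<\frac{3h}{5}.\]

We claim that $(x^E)^3\in I^{(3h)}$ does not lie in $I^5$, so that
$\rho(I)\ge3h/5$. Otherwise there are nonzero linear forms $\ell_1,\ldots,\ell_5$
such that every vector in the image $W$ of
$(\ell_1,\ldots,\ell_5)\colon\mathbb{F}_2^h\to\mathbb{F}_2^5$ has weight at most
$3$. Let $m=\dim W$. The weights of the vectors of $W$ add up to $5\cdot2^{m-1}$,
so $5\cdot2^{m-1}\le3(2^m-1)$, and $m\ge3$. Since $W$ projects onto some $m$
coordinates, it has a vector of weight at least $m$. Hence $m=3$. The seven nonzero
vectors then have total weight $20$, so exactly six of them have weight $3$. This
is impossible, as the number of vectors of odd weight in $W$ is $0$ or $4$.
\end{example}

To bound $\rho(I)$ we need integral packings. The following lemma is a substitute
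for the inequality $d(U)\le\omega(U)\,\nu^*(U)$ of Lemma \ref{lem:cover}.

\begin{lemma}\label{lem:integral}
For every $U\in\cU$ we have $1\le\nu(U)\le\eta(U)$ and
\[d(U)\le\omega(U)\,\nu(U)\left(1+\ln\frac{\eta(U)}{\nu(U)}\right).\]
\end{lemma}

\begin{proof}
Write $h=\eta(U)$, $\nu=\nu(U)$, and $\omega=\omega(U)$. The complement in $U$ of a
basis of $M|U$ has $h$ elements and meets every circuit in $U$. So $1\le\nu\le h$.

For $0\le j\le h$, let $g(j)$ be the largest degree of a cyclic subset of $U$ of
nullity $j$. Such subsets exist because $N_U$ has flats of every rank from $0$ to
$h$. Note that $g(0)=0$ and $g(h)=d(U)$. We claim that
\begin{equation}\label{eq:increment}
g(j)-g(j-1)\le\omega\cdot\min\{1,\nu/j\}\quad\mbox{for }1\le j\le h.
\end{equation}

Let $V\subseteq U$ be cyclic of nullity $j$ with $d(V)=g(j)$, and let $\delta$ be
the least degree of a series class of $V$. Removing such a class and using (S2), we
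get $g(j)-g(j-1)\le\delta$. By (S1), we have $\delta\le\omega$. It remains to show
that $j\delta\le\nu\omega$.

Choose a maximal family of pairwise disjoint circuits in $V$, and let $X$ be its
union. The family has at most $\nu$ members, so $d(X)\le\nu\omega$. By (S1), $X$ is
a union of series classes of $V$, say $m$ of them. Form a set $T$ by taking one
element from each of these $m$ classes. By maximality, every circuit in $V$ meets
$X$. By (S1), it then contains one of the $m$ classes, and so it meets $T$. Thus
$V\setminus T$ is independent, which forces $m\ge\eta(V)=j$. We conclude that
\[j\delta\le m\delta\le d(X)\le\nu\omega,\]
and \eqref{eq:increment} is proved.

Summing \eqref{eq:increment} over $j$ gives
\[d(U)\le\omega\left(\nu+\sum_{j=\nu+1}^h\frac{\nu}{j}\right)
\le\omega\nu\left(1+\ln\frac h\nu\right).\qedhere\]
\end{proof}

The function $f(z)=z/(1+\ln z)$ is an increasing bijection of $[1,\infty)$ onto
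itself, since $f(1)=1$ and $f'(z)=\ln z/(1+\ln z)^2$.

\begin{theorem}\label{thm:rho}
Set $\gamma=\omega(I)/\wa(I)$, and let $\xi\ge1$ be the solution of
$f(\xi)=\gamma$. Then $I^{(s)}\subseteq I^r$ whenever $s>\xi(r-1)$. In particular,
\[\rho(I)\le\xi\le2\gamma\ln(2\gamma).\]
\end{theorem}

\begin{proof}
Let $U\in\cU$ and put $z=\eta(U)/\nu(U)\ge1$. By Lemmas \ref{lem:wald} and
\ref{lem:integral},
\[\wa(I)\,\eta(U)\le d(U)\le\omega(I)\,\nu(U)(1+\ln z).\]
This says that $f(z)\le\gamma$. Hence $z\le\xi$, that is, $\nu(U)\ge\eta(U)/\xi$.

By Lemma \ref{lem:generators} and superadditivity, every monomial
$x^{\bf a}\in I^{(s)}$ now satisfies $\nu({\bf a})\ge s/\xi$. If $s>\xi(r-1)$, then
the integer $\nu({\bf a})$ is at least $r$, so $x^{\bf a}\in I^r$. This proves the
containment and the bound $\rho(I)\le\xi$.

Finally, the inequality $1+\ln u\le u$ for $u=\xi/(2\gamma)$ gives
\[\xi=\gamma(1+\ln\xi)\le\gamma\ln(2\gamma)+\xi/2,\]
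and so $\xi\le2\gamma\ln(2\gamma)$.
\end{proof}

\begin{remark}
In Example \ref{ex:pg}, $\gamma$ tends to infinity with $h$, and the lower limit
of $\rho(I)/\gamma$ is at least $6/5$. So Theorem \ref{thm:rho} can be improved by
at most a factor of order $\ln\gamma$. We do not know whether $\rho(I)\le C\gamma$
for an absolute constant $C$. By the proof above, this would follow if the last
factor in Lemma \ref{lem:integral} could be replaced by $C$.
\end{remark}

\section{Some applications}

We apply our results to two families of ideals that are closely related to $I$:
facet ideals of matroids, and ideals of matroid configurations.

\subsection{Facet ideals of matroids}
In this subsection the grading is standard. The {\it facet ideal} of a matroid $N$
on $E$ is
\[I(N)=\langle x^B\mid B\mbox{ a basis of }N\rangle.\]
Its minimal primes are generated by the variables in the cocircuits of $N$, and it
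is the Alexander dual of the Stanley--Reisner ideal of $N^*$. By
\cite[Theorem 3.7]{Vi}, Alexander dual ideals have the same asymptotic resurgence.
So Theorem \ref{thm:main} and Corollary \ref{cor:equi}, applied to $M=N^*$, bound
or compute $\ar(I(N))$.

We also obtain a bound on the Waldschmidt constant. Recall that a loopless matroid
$N$ of rank $h$ has characteristic polynomial
$p_N(q)=\sum_F\mu(\emptyset,F)\,q^{h-\rk(F)}$, where $F$ runs through the flats.

\begin{theorem}\label{thm:facet}
Let $N$ be a loopless matroid on $n\ge1$ elements whose largest cocircuit has $c$
elements. Then
\[\wa(I(N))\ge\left|\frac{p_N'(0)}{p_N(0)}\right|\ge\frac nc.\]
Both inequalities are equalities if all cocircuits of $N$ have $c$ elements.
\end{theorem}

\begin{proof}
Put $M=N^*$. Then $E\in\cU$ and $N_E=N$, and the columns of $A$ are the indicator
vectors of the cocircuits of $N$. By Bocci, et al.\ \cite[Theorem 3.2]{Betal},
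$\wa(I(N))$ is the value of the linear program

\begin{tabular}{rl}
minimize & ${\bf 1}^T{\bf z}$\\
subject to & $A^T{\bf z}\ge{\bf 1}$ and ${\bf z}\ge{\bf 0}$.
\end{tabular}

\noindent
This is the dual of $(\star)$ for ${\bf a}=\chi_E$, so $\wa(I(N))=\nu^*(E)$. Next,
$p_N(0)=\mu(\emptyset,E)$, and $p_N'(0)$ is the sum of $\mu(\emptyset,H)$ over all
hyperplanes $H$. These summands have a common sign by the proof of Lemma
\ref{lem:rota}. Hence $|p_N'(0)/p_N(0)|=\Lambda(E)$, and the theorem follows from
Lemma \ref{lem:cover}.
\end{proof}

\begin{remark}
The bound $\wa(I(N))\ge(h+c-1)/c$ was deduced in \cite[Lemma 4.3]{DFK2} from the
Chudnovsky-like inequality of \cite{Betal}. The complement of a cocircuit has rank
$h-1$, so $n\ge h+c-1$. Thus Theorem \ref{thm:facet} is always at least as strong.
For the projective plane $PG(2,q)$, it raises the bound from $(q^2+2)/q^2$ to
$(q^2+q+1)/q^2$, which is the exact value found in \cite{DFK1}.
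\end{remark}

\subsection{Matroid configurations}
Assume that $k$ is infinite, and let $h=\eta(E)$ be the height of $I$. Let $T$ be a
standard graded polynomial ring over $k$. Choose forms $f_1,\ldots,f_n\in T$ of
positive degree such that every subset of at most $h+1$ of them is a regular
sequence. Grade $S$ by $d_e=\deg f_e$, and define $\varphi\colon S\to T$ by
$\varphi(x_e)=f_e$. The ideal $J=\varphi(I)T$ defines a {\it matroid
configuration}.

We need two results of Geramita, et al.\ \cite[Theorems 3.3 and 3.6]{GHMN}. First,
a minimal graded free resolution of $S/I$ becomes one of $T/J$ after tensoring with
$T$. Second, $J^{(s)}=\varphi(I^{(s)})T$ for all $s\ge1$.

\begin{theorem}
Let $J$ be the ideal of a matroid configuration, and set
$\gamma=\omega(J)/\wa(J)$. Then
\[\ar(J)\le\gamma\quad\mbox{and}\quad\rho(J)\le2\gamma\ln(2\gamma).\]
If $J$ is generated in a single degree $c$, then
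\[\ar(J)=\ar(I)=c\cdot\max_{U\in\cU}\frac{\eta(U)}{\sum_{e\in U}\deg f_e}.\]
\end{theorem}

\begin{proof}
By the first result, $I$ and $J$ have minimal generators of the same degrees. So
$\omega(J)=\omega(I)$. The map $\varphi$ sends each monomial to a nonzero form of
the same degree. So the second result gives $\alpha(J^{(s)})=\alpha(I^{(s)})$ for
all $s$, and hence $\wa(J)=\wa(I)$. It also shows that $I^{(s)}\subseteq I^r$
implies $J^{(s)}\subseteq J^r$. Therefore $\ar(J)\le\ar(I)$ and
$\rho(J)\le\rho(I)$. The two bounds now follow from Theorems \ref{thm:main} and
\ref{thm:rho}.

If $J$ is generated in degree $c$, then so is $I$. By \eqref{eq:lower} and
Corollary \ref{cor:equi},
\[\frac{c}{\wa(J)}\le\ar(J)\le\ar(I)=\frac{c}{\wa(I)}=\frac{c}{\wa(J)}.\]
Lemma \ref{lem:wald} then gives the stated formula.
\end{proof}

Thus the inequality \eqref{eq:upper} holds for every matroid configuration, in any
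dimension and whatever its singularities.

\end{document}
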